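\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{mydef}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\down}{\rightsquigarrow}

\begin{document}

\title{Poly-freeness of pure Artin groups reduces to complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pure Artin group is poly-free if and only if the pure Artin groups of the complete subgraphs of its defining graph are poly-free. This gives many new virtually poly-free Artin groups.
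\end{abstract}

\maketitle

\noindent Primary: 20F36

\section{Introduction}

The purpose of this paper is to prove a local-to-global principle for poly-freeness that holds for every Artin group.

Let $\Gamma$ be a finite simple graph with vertex set $S$, whose edges $\{s,t\}$ carry integer labels $m_{st}\geq 2$. The \textbf{Artin group} $A_\Gamma$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having length $m_{st}$. Adding the relations $s^2=1$ gives the \textbf{Coxeter group} $W_\Gamma$. The kernel $P_\Gamma$ of $A_\Gamma\to W_\Gamma$ is the \textbf{pure Artin group}. A subset $T\subseteq S$ determines subgroups $A_T$, $W_T$, $P_T$, which are the groups of the full subgraph on $T$ \cite{vdL}. We call $T$ a \textbf{clique} if this subgraph is complete. The graph is \textbf{large} if no label equals $2$.

A group is \textbf{poly-free} if it has a finite subnormal series whose factors are free, of arbitrary rank. Such groups are locally indicable, hence orderable. Bestvina \cite{Be} asked whether Artin groups are virtually poly-free. Right-angled Artin groups are poly-free (see \cite{HS}) and $W_\Gamma$ virtually embeds in one of them \cite{HW}. So the answer is positive for $A_\Gamma$ whenever $P_\Gamma$ is poly-free. Brieskorn's fibrations \cite{Br} show that this happens in the classical spherical types.

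Among Artin groups with even labels, poly-freeness was proved for FC type by Blasco-Garc\'ia, Mart\'inez-P\'erez and Paris \cite{BMP}, and for large graphs and triangles by Blasco-Garc\'ia \cite{Bl}. Wu \cite{Wu} treated amalgams of even Artin groups by means of their retractions onto parabolic subgroups, which are not available when there are odd labels. Wu and Ye \cite{WY} proved virtual poly-freeness for all triangles except $(2,3,m)$ with $m\geq7$ odd. Jankiewicz and Schreve \cite{JS} obtained many two-dimensional examples. For the classical affine types see Roushon \cite{Ro}.

Godelle and Paris \cite{GP1} proposed, as a general principle, that questions about Artin groups should reduce to cliques. For poly-freeness there is no formal reason for this, since an amalgam of free groups can be simple. Our main theorem establishes the reduction with no assumption on the graph or its labels.

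\begin{thmx}\label{TA}
Let $\Gamma$ be a finite labeled graph. Then $P_\Gamma$ is poly-free if and only if $P_T$ is poly-free for every clique $T$ of $\Gamma$. In that case $A_\Gamma$ is virtually poly-free.
\end{thmx}

\begin{thmx}\label{TB}
Suppose that each irreducible factor of each clique of $\Gamma$ satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item it has type $A_n$, $B_n$, $D_n$, $\tilde A_n$, $\tilde B_n$, $\tilde C_n$ or $\tilde D_n$;
\item it is large;
\item it has at most three vertices and is not one of the triangles $(2,3,7)$, $(2,3,9)$, $(2,3,11)$.
\end{enumerate}
Then $P_\Gamma$ is poly-free and $A_\Gamma$ is virtually poly-free.
\end{thmx}

For instance, Theorem \ref{TB} applies to every graph with no $4$-clique that avoids those three triangles. We do not settle Bestvina's question in full. In particular, we say nothing new about the cliques $E_6$, $E_7$ and $E_8$ themselves.

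In section \ref{S2} we recall the maps that delete walls from the Salvetti complex. Section \ref{S3} studies the normal subgroups that are compatible with these maps. Section \ref{S4} contains the key construction. It distributes the infinitely many conjugates of a clique among finitely many reflection subgroups, in each of which the clique is maximal or extends to an affine clique of one prescribed type. Section \ref{S5} deals with the classical types. We prove Theorem \ref{TA} in section \ref{S6} and Theorem \ref{TB} in section \ref{S7}.

\section{Retractions in pure Artin groups}\label{S2}

In this section and the next one $S$ may be countably infinite. We write $A$, $W$ and $P=P(W)$ for the three groups.

The elements of $W$ are called \textbf{chambers} and its reflections are identified with \textbf{walls}. Two distinct walls \textbf{cross} if they generate a finite group. A \textbf{residue} of type $T$ is a coset $R=wW_T$. Its stabilizer $W_R=wW_Tw^{-1}$ is a \textbf{parabolic subgroup}.

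Let $Z=Z(W)$ be the cover of the presentation complex of $A$ with fundamental group $P$. Its vertex set is $W$, and it has an oriented edge from $w$ to $ws$ for all $w\in W$ and $s\in S$. A residue $R$ of type $T$ spans a subcomplex $Z_R\cong Z(W_T)$.

Let $W'\leq W$ be a subgroup generated by reflections. It is a Coxeter group in a canonical way, and it meets each parabolic subgroup of $W$ in a parabolic subgroup of $W'$ (see \cite{Dy}). Send each chamber of $W$ to the chamber of $W'$ that lies on the same side of all the walls of $W'$. Keep the edges that cross a wall of $W'$ and collapse the others. The boundary of a $2$-cell goes to the boundary of a $2$-cell or to a trivial loop, so we obtain a map
\[ \kappa_{W'}\colon Z(W)\longrightarrow Z(W'). \]
We denote by $N_{W'}\trianglelefteq P$ the kernel of the induced homomorphism. These maps are compatible with chains $W''\leq W'\leq W$. The image of a residue $R$ is a residue with stabilizer $W_R\cap W'$.

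If $W'=W_R$, then $\kappa_{W'}$ restricts to an isomorphism on $Z_R$. It therefore defines a retraction $\rho_R\colon Z\to Z_R$, the one used by Godelle and Paris in \cite{GP2}. On chambers it is the usual projection onto a residue. For any residue $R'$, the set $\rho_R(R')$ is a residue with stabilizer $W_R\cap W_{R'}$, and it equals $R\cap R'$ if this is not empty. Comparing the walls that are kept, we see that
\begin{equation}\label{comm}
\kappa_{W'}\circ\rho_R=\rho_{\kappa_{W'}(R)}\circ\kappa_{W'}
\end{equation}
on the $1$-skeleton, for every reflection subgroup $W'$.

For $K\trianglelefteq P$ put $K_R=K\cap\pi_1(Z_R)$. Since $K$ is normal, base points play no role here.

\begin{mydef}
A normal subgroup $K\trianglelefteq P$ is \textbf{stable} if $\rho_R(K)\subseteq K_R$ for every residue $R$. The cover of $Z$ defined by $K$ is denoted by $Z^K$. A component of the preimage of $Z_R$ in $Z^K$ is a \textbf{sheet}, whose type is the type of $R$.
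\end{mydef}

By (\ref{comm}), every intersection of subgroups $N_{W'}$ is stable. Also, $K_R=1$ if $K\leq N_F$ for each irreducible factor $F$ of $W_R$.

\begin{lem}\label{helly}
Let $K$ be stable. Finitely many sheets of $Z^K$ that meet pairwise have a common vertex, and their intersection is a single sheet.
\end{lem}

\begin{proof}
Let $\sigma$ be a sheet over $R$. By stability, $\rho_R$ lifts to a retraction $\rho_\sigma\colon Z^K\to\sigma$. Suppose that a sheet $\sigma'$ over $R'$ meets $\sigma$. Then $\rho_\sigma(\sigma')$ is connected, contains $\sigma\cap\sigma'$ and lies over $Z_{R\cap R'}$. So it equals $\sigma\cap\sigma'$, which is therefore a sheet. Now argue by induction: if $x\in\sigma_2\cap\dots\cap\sigma_n$, then $\rho_{\sigma_1}(x)\in\sigma_1\cap\dots\cap\sigma_n$.
\end{proof}

\begin{mydef}
For subgroups $H,L$ of a group, we write $H\down L$ if there is a series $H=H_0\trianglerighteq H_1\trianglerighteq\dots\trianglerighteq H_k$ with free factors and $H_k\leq L$.
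\end{mydef}

This relation is transitive. Since subgroups of free groups are free, $\varphi(H)\leq H'\down L'$ implies $H\down\varphi^{-1}(L')$ for any homomorphism $\varphi$. In particular, $H\down L_1$ and $H\down L_2$ imply $H\down L_1\cap L_2$.

\section{Technical results about stable subgroups}\label{S3}

Throughout this section we assume that $\Gamma$ is \textbf{finitely colored}: $S=I_1\sqcup\dots\sqcup I_k$, and no edge joins two vertices of the same $I_j$. Let $\lk(s)$ be the set of neighbors of $s$, and let $\st(s)=\lk(s)\cup\{s\}$.

For each $j$, the presentation shows that $A$ is the fundamental group of a star of groups. Its center is $A_{S\setminus I_j}$, its leaves are the $A_{\st(s)}$ with $s\in I_j$, and its edge groups are the $A_{\lk(s)}$. Call this the \textbf{$j$-th splitting}. The group $W$ splits in the same way.

\begin{lem}\label{fold}
Let $E$ be a complete labeled graph on $\{1,\dots,k\}$. Suppose that every edge of $\Gamma$ between $I_i$ and $I_j$ has the same label as the edge $\{i,j\}$ of $E$. If $P_E$ is poly-free, then so is $P$.
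\end{lem}

\begin{proof}
Replace $I_1$ by a single vertex, joined to all the other vertices with the labels given by $E$. The natural map from $A$ to the new Artin group is injective on the vertex groups of the first splitting. Its kernel acts freely on a tree, so it is free. Repeating this with each color, we obtain a map $A\to A_E$ with poly-free kernel, and it sends $P$ into $P_E$.
\end{proof}

For $K\trianglelefteq P$, let $K^*$ be the normal closure in $P$ of all the $K_R$ such that the type of $R$ is a clique. The projection of such a residue is again of clique type, so $K^*$ is stable if $K$ is.

\begin{prop}\label{tower}
If $K$ is stable, then $K\down K^*$.
\end{prop}

\begin{proof}
Let $\mathcal V_j$ be the set of residues of type $S\setminus I_j$ or $\st(s)$ with $s\in I_j$. It is the vertex set of the Bass--Serre tree of the $j$-th splitting of $W$. Put $K^0=K$, and let $K^j$ be the normal closure in $P$ of the groups $K^{j-1}_{R'}$ with $R'\in\mathcal V_j$. This is the subgroup generated by the vertex stabilizers of $K^{j-1}$ in the $j$-th splitting of $A$. Hence $K^{j-1}/K^j$ is free.

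Let $R$ be any residue and let $R'\in\mathcal V_j$. The members of $\mathcal V_j$ that meet a given gallery-connected set of chambers span a subtree. Among those that meet $R$, let $R''$ be the closest to $R'$. Then every gallery from $R'$ to $R$ meets $R''$. Applying this to a minimal gallery from $x\in R'$ to $\rho_R(x)$, we get
\[ \rho_R(R')\subseteq\rho_R(R'')=R\cap R''. \]
It follows by induction on $j$ that $K^j$ is stable, and that $K^j_R=\rho_R(K^j)$ lies in the normal closure of the groups $K^{j-1}_{R\cap R''}$ with $R''\in\mathcal V_j$.

Say that $T\subseteq S$ is $j$-good if each of its vertices of color greater than $j$ is joined to all its other vertices. We claim that $K^j_R\leq K^*$ when $R$ has $j$-good type. For $j=0$ the type is a clique. If $T$ is $j$-good, then $T\setminus I_j$ and the sets $T\cap\st(s)$ with $s\in I_j$ are $(j-1)$-good, which gives the inductive step. Since $S$ is $k$-good, $K^k\leq K^*$.
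\end{proof}

Call a clique $T$ \textbf{active} if $K_R\neq1$ for some residue $R$ of type $T$. The next result lets us select some of the active cliques and discard the rest.

\begin{prop}\label{select}
Let $K$ be stable and let $(\Sigma_i)$ be a family of subsets of $S$. Suppose that each active clique $T\subseteq\Sigma_i$ lies in no other member of the family, and that every clique containing $T$ lies in $\Sigma_i$. Let $L$ be the normal closure in $P$ of the $K_R$ such that the type of $R$ is a clique contained in no $\Sigma_i$. Then $K^*/L$ is a free product of subgroups of the groups $P_{\Sigma_i}$.
\end{prop}

\begin{proof}
Let $X$ be the clique cube complex of $A$ \cite{GP2,CM}. Its vertices are the cosets $gA_T$, where $T$ is a possibly empty clique, and its cubes are the intervals for inclusion. It is simply connected. The group $K^*$ is generated by vertex stabilizers, so $Y=X/K^*$ is also simply connected.

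The vertices of $Y$ are the sheets of clique type in $Z^{K^*}$. The link of a vertex $v$ of type $T$ is the join of two complexes. One records the cliques containing $T$, and it is flag. The other records the sheets contained in $v$, and it is a flag simplicial complex by Lemma \ref{helly}. So $Y$ is a CAT(0) cube complex. For each sheet $\sigma$ whose type is some $\Sigma_i$, the sheets of clique type contained in $\sigma$ span a connected subcomplex $Y_\sigma$. Its links are full subcomplexes, so $Y_\sigma$ is convex.

For a connected subcomplex $B\subseteq Y$, let $\pi(B)$ be the fundamental group of its preimage in the Borel construction $X\times_{K^*}EK^*$. Thus $\pi(Y)=K^*$ and $\pi(Y_\sigma)=\pi_1(\sigma)\leq P_{\Sigma_i}$. Let $\bar\pi(B)$ be the quotient of $\pi(B)$ by the groups of those vertices of $B$ whose type lies in no $\Sigma_i$.

Well-order the vertices of $Y$ compatibly with their combinatorial distance from a fixed vertex of empty type. We prove that the subcomplex $B$ spanned by an initial segment satisfies
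\[ \bar\pi(B)=\mathop{\ast}_\sigma\,\pi(B\cap Y_\sigma). \]
This property passes to increasing unions. When a vertex $v$ is added, its descending link is a simplex, because $Y$ is a CAT(0) cube complex. By van Kampen's theorem, $\pi(B)$ is replaced by a pushout $\pi(B)*_H\pi(v)$, where $H$ is generated by the groups of the descending cubes at $v$. There are three cases.

If $\pi(v)=1$, then $H=1$ and $\pi(B)$ does not change. By convexity, the same holds for each $\pi(B\cap Y_\sigma)$, except that new trivial factors may appear.

If $\pi(v)\ne1$ and the type of $v$ lies in some $\Sigma_i$, then $v$ belongs to exactly one $Y_\sigma$, and $Y_\sigma$ contains all the cubes at $v$. So the same pushout is performed on the factor $\pi(B\cap Y_\sigma)$.

Finally, suppose that the type of $v$ lies in no $\Sigma_i$. By hypothesis, the same is true of every active clique comparable with it. So $H$ and $\pi(v)$ are both killed, and $\bar\pi(B)$ does not change.

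Taking $B=Y$ gives the result.
\end{proof}

Note that a free product of subgroups of a fixed poly-free group $Q$ is poly-free, because its natural map to $Q$ has free kernel.

\section{Congruence reflection subgroups}\label{S4}

From now on $S$ is finite. A reflection subgroup is \textbf{$2$-spherical} if its canonical generators form a finite clique. We will use the following two results from Caprace's paper; the second is due to Krammer.

\begin{teo}[{\cite[\S1.1 and Proposition 16]{Ca}}]\label{caprace}\
\begin{enumerate}
\item $W$ has finitely many conjugacy classes of $2$-spherical reflection subgroups with no affine factor.
\item If a reflection subgroup is irreducible affine of rank at least $3$, then so is the smallest parabolic subgroup containing it.
\end{enumerate}
\end{teo}

Let $\OO$ be the ring of integers of the number field generated by $\sqrt2$, $\sqrt3$ and the numbers $\cos(\pi/m_{st})$. Let $V$ be the free $\OO$-module on the simple roots $\alpha_s$, and let $\Phi\subseteq V$ be the root system. The invariant form is given by $(\alpha_s,\alpha_s)=2$, by $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$ on edges, and by $(\alpha_s,\alpha_t)=-2$ otherwise. Two walls cross exactly when their roots satisfy $|(\beta,\gamma)|<2$. The set $\mathcal D$ of products of two roots that lie in $[-2,2]$ is finite, since $W$ has finitely many conjugacy classes of finite subgroups.

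Let $\mathcal F$ consist of the finite irreducible reflection subgroups of $W$ and its infinite irreducible $2$-spherical parabolic subgroups. It is a finite union of conjugacy classes. We write $\Phi_F$ for the set of roots of $F$.

We fix a positive multiple $N$ of $6$ with the following two properties.
\begin{enumerate}[(N1)]
\item Distinct elements of $\mathcal D$ are distinct modulo $N$.
\item Let $G$ be an irreducible non-affine $2$-spherical reflection subgroup with a simple system $\Delta\sqcup\{\beta\}$, such that $\Delta$ generates a parabolic subgroup $F$ of $W$. Then $\beta\notin\OO\Phi_F+NV$.
\end{enumerate}
Such an $N$ exists. Indeed, by Theorem \ref{caprace}(1) there are finitely many $W$-orbits of pairs $(F,\beta)$ as in (N2). For each of them, $\beta$ has non-zero image in the free module $V/\OO\Phi_F$.

By (N1), roots of crossing walls are distinct modulo $N$. So the walls admit a finite coloring in which crossing walls have different colors, a trick that goes back to Millson \cite{Mi}. In particular, section \ref{S3} applies to every reflection subgroup of $W$.

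Let $F\in\mathcal F$. If $F$ has type $B_n$ or $F_4$ put $p=2$, and if it has type $G_2$ put $p=3$. In these cases, identify the two $F$-orbits in $\Phi_F$ with the short and the long roots of the crystallographic system of that name. Set $\ell(\alpha)=1$ on short roots and $\ell(\alpha)=\sqrt p$ on long roots. In all other cases, call every root short and set $\ell=1$.

\begin{mydef}
Let $\Psi=\Psi(F)$ be the set of roots $\beta\in\Phi$ for which there is $\alpha\in\Phi_F$ with
\[ \beta-\alpha\in\ell(\alpha)NV\qquad\text{and}\qquad(\beta-\alpha,\Phi_F)\subseteq N^2\OO. \]
Let $W_\Psi$ be the group generated by the reflections in these roots, and let $\Gamma_\Psi$ be its labeled graph.
\end{mydef}

The set $\Psi$ depends only on the image of $\Phi_F$ in $V/N^2V$, together with the values of $\ell$. We call this information the \textbf{reduction} of $F$. There are finitely many reductions.

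\begin{lem}
The root system of $W_\Psi$ is $\Psi$, and $F$ is a parabolic subgroup of $W_\Psi$.
\end{lem}

\begin{proof}
Let $\beta=\alpha+x$ and $\gamma=\alpha'+y$ be elements of $\Psi$, written as in the definition. Then $(\beta,\gamma)=(\alpha,\alpha')+\varepsilon$ with $\varepsilon\in N^2\OO$, and
\[ r_\beta(\gamma)-r_\alpha(\alpha')=y-(\alpha,\alpha')x-\varepsilon\beta. \]
If $\ell(\alpha)\neq\ell(\alpha')$, then $(\alpha,\alpha')\in\{0,\pm\sqrt p\}$. So in every case the right side lies in $\ell(\alpha')NV$, and its products with $\Phi_F$ lie in $N^2\OO$. Thus $\Psi$ is closed under its own reflections.

The second assertion is clear if $F$ is parabolic in $W$. Otherwise, $F$ lies in a finite parabolic subgroup $F^+$. The roots of $F^+$ are distinct modulo $N$, so $F^+\cap W_\Psi=F$.
\end{proof}

\begin{prop}\label{infinite}
Suppose that $F$ is infinite. The type of a residue of $W_\Psi$ with stabilizer $F$ is a maximal clique of $\Gamma_\Psi$.
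\end{prop}

\begin{proof}
Otherwise there are a simple system $\Delta$ of $F$ and a root $\beta\in\Psi$ such that $\Delta\sqcup\{\beta\}$ is a simple system of a $2$-spherical group $G$. Choose $\alpha\in\Phi_F$ with $\beta\equiv\alpha$ modulo $N$. Then $(\beta,\alpha)\equiv2$ is not zero, so $G$ is irreducible. It is not affine, since it has an infinite proper parabolic subgroup. This contradicts (N2).
\end{proof}

Now let $F$ be finite. Each $\beta\in\Psi$ is congruent modulo $N$ to a unique root $c(\beta)\in\Phi_F$, its \textbf{color}. By (N1), $c$ preserves all the products that lie in $[-2,2]$. The vertices of $\Gamma_\Psi$ are simple roots, so they have colors, and the label of an edge is determined by the colors of its ends. A \textbf{base} is a simple system of $\Phi_F$.

A clique whose colors form a base need not be maximal. For $B_n$, $F_4$ and $G_2$ it could a priori have two different affine extensions. The function $\ell$ is there to exclude one of them.

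\begin{prop}\label{finite}
Suppose that $F$ is finite. Let $T$ be a clique of $\Gamma_\Psi$ whose colors form a base $\Delta$, and let $T\sqcup\{\beta_0\}$ be a clique. Then $F$ is crystallographic of rank at least $2$, and $c(\beta_0)=-\theta_\Delta$, where $\theta_\Delta$ is the dominant short root. The clique $T\sqcup\{\beta_0\}$ has type $\tilde A_n$, $\tilde C_n$, $\tilde D_n$, $\tilde E_n$, $\tilde F_4$ or $\tilde G_2$.
\end{prop}

\begin{proof}
The Gram matrix of $T\cup\{\beta_0\}$ is that of $\Delta\cup\{c(\beta_0)\}$. It is irreducible, positive semidefinite and singular. So this clique generates an irreducible affine group $G$ of rank at least $3$, the group $F$ is crystallographic, and $-c(\beta_0)$ is a dominant root. It remains to show that this root is short when $F$ has type $B_n$, $F_4$ or $G_2$.

We recall the shape of an affine root system of type $\tilde B$, $\tilde C$, $\tilde F_4$ or $\tilde G_2$, with all roots of the same norm. Let $\eta$ be its null vector, with coefficient $1$ at an extending vertex. For a root $\beta$, the vector $\beta+t\eta$ is a root exactly when $t\in e(\beta)\Z$. Here $e=1$ on the orbit of directions that contains the extending vertex, and $e=\sqrt p$ on the other orbit.

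Apply this to the smallest parabolic subgroup of $W$ containing $G$, which is affine by Theorem \ref{caprace}(2). Its null vector $\eta$ has a coordinate equal to $1$ in some basis of $V$. Every root of $F$ is congruent modulo $N$ to a root of $G$, so $(\eta,\Phi_F)\subseteq N\OO$. Let $\beta$ be a root of $G$. If $\beta+t\eta\in\Psi$, then it has the same color as $\beta$, because both have the same products with $T$. Therefore
\[ \beta+t\eta\in\Psi\iff t\in e(\beta)\Z\cap\ell(c(\beta))N\OO. \]
The least positive solution $t$ is given by the following table.
\[
\begin{array}{c|cc}
 & e=1 & e=\sqrt p\\ \hline
c(\beta)\text{ short} & N & \sqrt p\,N\\
c(\beta)\text{ long} & pN & \sqrt p\,N
\end{array}
\]
The function $e$ takes one of its values on short colors and the other on long colors. In both cases, the step for long colors is $\sqrt p$ times the step for short colors.

The roots $\beta+t\eta\in\Psi$ generate an irreducible affine subgroup of $W_\Psi$. In it $G$ is an infinite parabolic subgroup, so the two groups are equal. Thus the steps just computed are those of $G$. The extending vertex $\beta_0$ belongs to the orbit with the smaller step, so its color is short.
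\end{proof}

\section{Poly-freeness for the classical types}\label{S5}

The affine cliques of Proposition \ref{finite} need not be parabolic in $W$. For this reason we need the classical types unconditionally. We begin with a version of Morse theory for distance functions.

Let a group $J$ act without inversions on a simply connected simplicial complex. Assume that the quotient $Y$ is a CAT(0) piecewise Euclidean or hyperbolic simplicial complex with finitely many shapes. Write $J_\sigma$ for the stabilizer of a lift of a simplex $\sigma$. The \textbf{group of} a connected open set is the fundamental group of its preimage in the Borel construction.

Fix a point $o\in Y$ with trivial stabilizer. Call a simplex $\sigma$ not containing $o$ \textbf{critical} if its nearest point to $o$ is interior to $\sigma$. The direction from that point to $o$ is a point $\xi$ of the link of $\sigma$. Let $H_\sigma$ be the group of the union of the open simplices of this link that have distance less than $\pi/2$ from $\xi$.

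\begin{lem}\label{morse}
The group $J$ is free in each of the following cases.
\begin{enumerate}
\item For every critical $\sigma$, the group $J_\sigma$ is free and $H_\sigma$ maps isomorphically onto a free factor of it.
\item The simplices with non-trivial stabilizer form a subcomplex $O$ whose components are convex, and over $O$ the stabilizers are infinite cyclic and locally constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_r$ be the union of the open simplices at distance less than $r$ from $o$. These distances form a closed discrete set, because there are finitely many shapes \cite[I.7]{BH}. When $r$ passes one of them, we add to $U_r$ the open stars of the critical simplices at that distance. Nearest points are unique, so two of these stars meet only inside $U_r$. By the first variation formula, the intersection of the star of $\sigma$ with $U_r$ has group $H_\sigma$. So the group changes by pushouts along the maps $H_\sigma\to J_\sigma$. This proves (1).

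The same description applies to balls of radius at most $\pi/2$ in the links, which are CAT(1). Under the hypothesis of (2), we show by induction on the dimension that the group of $U_r$ is the free product of one stabilizer for each component of $O$ in the ball. Let $\sigma\subseteq O$ be critical. The link of $\sigma$ in $O$ meets the open ball of radius $\pi/2$ about $\xi$ in a convex set. By induction, $H_\sigma\to J_\sigma$ is an isomorphism if this set is not empty. If it is empty, then $H_\sigma=1$, and this happens exactly when $\sigma$ contains the nearest point of its component of $O$. Critical simplices outside $O$ change nothing.
\end{proof}

\begin{prop}\label{classical}
The pure Artin groups of types $A_n$, $B_n$, $D_n$, $I_2(m)$, $\tilde A_n$, $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$ are poly-free. Moreover, $P(\tilde E_n)$ embeds in $P(\tilde E_k)$ for $6\le n\leq k\le 8$.
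\end{prop}

\begin{proof}
The spherical cases follow from the fibrations in \cite{Br}. In the affine cases, $P$ is the fundamental group of the complement $M$ of the complexified affine arrangement \cite{vdL}. For $\tilde A_n$ and $\tilde C_n$, up to a factor $\C$, the space $M$ covers $\Conf_{n+1}(\C^*)$ and $\Conf_n(\C\setminus\{\pm1\})$ respectively. So $P$ lies in a pure braid group.

For $\tilde D_n$ we use the orbifold picture of \cite{Al2}. Here $M$ is the set of $x\in\C^n$ such that the numbers $z_i=\cos x_i$ are distinct. It is an orbifold cover of $\Conf_n(\C)$, with order $2$ along the divisors $z_i=\pm1$. Regard $1$ and $-1$ as two further points $a\neq b$ and divide by the affine group of $\C$. Forgetting $a$ and $b$ makes $M$ a fiber bundle over $\Conf_n(\C)/\Aff$. This base is aspherical, with poly-free fundamental group. A fiber covers the orbifold
\[ \mathcal C=\{(a,b)\in\C^2\mid a\neq b\}, \]
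in which each factor $\C$ has cone points of order $2$ at $z_1,\dots,z_n$. In type $\tilde B_n$ we also require $a\neq z_i$. Then forgetting only $b$ gives a bundle over $\Conf_{n+1}(\C)/\Aff$ whose fibers are open surfaces, and that case is done.

Let $\Theta$ be the free product of $n$ copies of $\Z/2$, acting on the universal orbifold cover $\Omega$ of the plane with $n$ cone points. Let $X$ be the complement in $\Omega\times\Omega$ of the graphs of all the elements of $\Theta$. Then $\mathcal C=X/(\Theta\times\Theta)$. The functions $\sqrt{1\pm z_i}$ are single valued on $M$. So along a loop in the fiber, $a$ winds around all the $z_i$ with the same parity, and so does $b$. The elements of $\Theta$ with this property form a torsion-free subgroup, which is free. It therefore suffices to show that $\pi_1(X)$ is poly-free.

Two graphs meet only if the corresponding elements differ by an involution, and then their lengths have opposite parity. Let $X_0$ be the complement of the even graphs. It fibers over $\Omega$ with fiber a punctured plane, so $\pi_1(X_0)$ is free. Let $J$ be the kernel of $\pi_1(X)\to\pi_1(X_0)$.

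Give $\Omega$ an invariant piecewise Euclidean CAT(0) metric with finitely many shapes, which is flat at the fixed points of the involutions. Triangulate $\Omega\times\Omega$ so that the graphs are subcomplexes. They are convex, and they meet in pairs, orthogonally. Complete the universal covers of $X$ and $X_0$ to branched covers $\hat X$ and $\hat X_0$ of $\Omega\times\Omega$. Both are simply connected, and $\hat X/J=\hat X_0$. The space $\hat X_0$ is CAT(0), being branched along disjoint convex subsets of a CAT(0) space (\cite[\S4.4]{Gr}, \cite{Al1}).

The non-trivial stabilizers of $J$ lie over the odd graphs and are generated by their meridians, which have infinite order in $H_1(X)$. By orthogonality, the preimage of the odd graphs in $\hat X_0$ is locally convex, so its components are convex. Hence $J$ is free by Lemma \ref{morse}(2).

For the last assertion, choose a real vector $v$ that is orthogonal to the roots of $E_n$ and to no other root of $E_k$. The space $M(\tilde E_n)$ is homotopy equivalent to its subset of points with small imaginary part. Translation by $iv$ maps this subset into $M(\tilde E_k)$, and orthogonal projection is a left homotopy inverse.
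\end{proof}

\section{Poly-freeness for pure Artin groups}\label{S6}

\begin{proof}[Proof of Theorem \ref{TA}]
Subgroups of poly-free groups are poly-free, which gives one implication. For the other, assume that $P_T$ is poly-free for every clique $T$.

Then $P(F)$ is poly-free for all $F\in\mathcal F$. Indeed, suppose that $F$ is finite and not covered by Proposition \ref{classical}. It has type $E_n$, $F_4$, $H_3$ or $H_4$, so it is not properly contained in a finite reflection group of the same rank. Hence it is parabolic.

Order the conjugacy classes in $\mathcal F$ as follows: first the finite groups, by increasing order, and then the infinite ones, by increasing rank. Let $K_j$ be the intersection of the $N_F$ with $F$ in the first $j$ classes, so that $K_0=P$. The last of these subgroups is a stable subgroup $K$ with $K^*=1$, and it is poly-free by Proposition \ref{tower}. So it suffices to prove that $K_j\down K_{j+1}$.

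Fix $F_0$ in class $j+1$ and put $\Psi=\Psi(F_0)$. Let $\mathcal F_0$ be the set of groups in that class with the same reduction as $F_0$. There are finitely many reductions, so it is enough to show that
\begin{equation}\label{goal}
K_j\down\bigcap_{F\in\mathcal F_0}N_F.
\end{equation}
We now work in $P(W_\Psi)$, where we write $N'_F$ for the kernel of $P(W_\Psi)\to P(F)$. Let $K$ be the intersection of the $N'_F$ over all $F\leq W_\Psi$ in the first $j$ classes. It is stable, and it contains the image of $K_j$ under $\kappa_{W_\Psi}$. We choose a family $(\Sigma_i)$ for Proposition \ref{select}.

\emph{Suppose that $F_0$ is infinite.} Let the $\Sigma_i$ be the types of the residues of $W_\Psi$ with stabilizer in $\mathcal F_0$. They are maximal cliques by Proposition \ref{infinite}. Their proper subsets are not active, by our ordering of $\mathcal F$. So Proposition \ref{select} applies, and each $P_{\Sigma_i}$ is isomorphic to $P(F_0)$.

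\emph{Suppose that $F_0$ is finite.} If every clique whose colors form a base is maximal, put $E(\Delta)=\Delta$ for each base $\Delta$. Otherwise put $E(\Delta)=\Delta\cup\{-\theta_\Delta\}$ for each $\Delta$. If $\Delta'\subseteq E(\Delta)$ is another base, then $E(\Delta')=E(\Delta)$. Indeed, the remaining root is antidominant for $\Delta'$, and it is short in each of the types listed in Proposition \ref{finite}.

For each of the finitely many sets $E=E(\Delta)$, let $\Sigma_E$ be the set of vertices of $\Gamma_\Psi$ with color in $E$. Consider a clique in $\Sigma_E$ whose colors contain no base. It generates a finite group of order less than $|F_0|$, so it is not active. Thus the colors of an active clique $T\subseteq\Sigma_E$ contain a base. This base determines $E$, and every clique containing $T$ lies in $\Sigma_E$ by Proposition \ref{finite}. So Proposition \ref{select} applies to the family $(\Sigma_E)$.

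The group $P_E$ is poly-free. If $E$ is a base, it is $P(F_0)$. If $E$ has classical affine type, we use Proposition \ref{classical}. In the remaining cases, $W$ has a reflection subgroup of type $\tilde E_n$, $\tilde F_4$ or $\tilde G_2$. By Theorem \ref{caprace}(2), $\Gamma$ then has a clique of type $\tilde E_k$ with $k\geq n$, $\tilde F_4$ or $\tilde G_2$ respectively, and $P_E$ embeds in its pure Artin group. By Lemma \ref{fold}, each $P_{\Sigma_E}$ is poly-free.

In both cases, Propositions \ref{tower} and \ref{select} give $K\down K^*\down L$. We finish by checking that $L\leq N'_F$ for all $F\in\mathcal F_0$. Let $R$ be a residue of $W_\Psi$ with stabilizer $F$. Let $R'$ be a residue whose type is a clique contained in no member of the family.

Suppose that $\rho_R(R')=R$. Then $\rho_{R'}(R)$ is a subresidue of $R'$ with stabilizer $F$. In the infinite case its type is some $\Sigma_i$, and in the finite case the colors of its type form a base. By Proposition \ref{infinite} or \ref{finite}, the type of $R'$ lies in a member of the family, a contradiction.

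So $\rho_R(R')$ is a proper subresidue of $R$, and
\[ \rho_R(K_{R'})\subseteq K_{\rho_R(R')}=1. \]
Hence $L\leq\ker\rho_R=N'_F$. Pulling back along $\kappa_{W_\Psi}$ gives (\ref{goal}).
\end{proof}

\begin{obs}\label{partial}
The steps in which $F_0$ is finite use the hypothesis only for spherical and affine cliques.
\end{obs}

\section{Poly-freeness for large graphs and triangles}\label{S7}

Here we supply the remaining cliques of Theorem \ref{TB}. Let $\mathcal A$ be the right-angled Artin group generated by the walls of $W$, in which two walls commute when they cross. Its graph has a finite coloring, so $\mathcal A$ is poly-free \cite{HS}. Sending each oriented edge of $Z$ to the wall that it crosses defines a homomorphism $\lambda\colon P\to\mathcal A$. Its kernel is stable, since $\rho_R$ corresponds to killing generators of $\mathcal A$.

Let $C$ be the CAT(0) cube complex whose $1$-skeleton is the Cayley graph of $\mathcal A$. The $1$-skeleton of $Z^{\ker\lambda}$ embeds in $C$. At each of its vertices, the parity of the exponent of a wall tells on which side of that wall the chamber lies.

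Exhaust $C$ by finite convex subcomplexes $\{1\}=C_0\subset C_1\subset\cdots$, where $C_i$ is crossed by exactly one new hyperplane $\mathfrak h_i$. Let $H_i$ be the wall that labels $\mathfrak h_i$. The vertices of $C_i\setminus C_{i-1}$ form the \textbf{$i$-th layer}. They are all adjacent to $\mathfrak h_i$, and
\begin{itemize}
\item[($*$)] every edge of $C_i$ at a vertex of the $i$-th layer is labeled by $H_i$ or by a wall that crosses $H_i$.
\end{itemize}
We will use the following case of Bestvina--Brady Morse theory \cite{BB}. If the vertices of a connected polygonal $2$-complex can be well-ordered so that every descending link is a forest, then its fundamental group is free.

\subsection{Large graphs}

The next lemma follows the ideas of Brink and Howlett \cite{BrH} on elementary roots.

\begin{lem}\label{missing}
Let $\Gamma$ be large and let $R$ be a finite residue of type $\{s,t\}$. A wall that is not a wall of $R$ fails to cross some wall of $R$.
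\end{lem}

\begin{proof}
Take a counterexample $H$ as close to $R$ as possible, and a shortest gallery from $R$ to a chamber adjacent to $H$. We may assume that the gallery starts at $1$. Each wall met by this gallery crosses $H$. Otherwise it would separate $R$ from $H$, and it would be a closer counterexample.

So the positive root $\gamma$ of $H$ is obtained from a simple root by steps $\beta\mapsto u\beta$ with $u\in S$ and $-2<(\alpha_u,\beta)<0$. Distinct simple roots have product at most $-1$, and the non-zero coefficients of a positive root are at least $1$. Hence $(\alpha_u,\beta)\leq-2$ whenever the support of a positive root $\beta$ has two elements and does not contain $u$.

It follows that the support of $\gamma$ has at most two elements. If it has two, then it omits $s$ or $t$, and $H$ does not cross that wall. If it has one, then $H$ does not cross the wall $sts$.
\end{proof}

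\begin{prop}\label{large}
If $\Gamma$ is large, then $\ker\lambda$ is free. Hence $P$ is poly-free.
\end{prop}

\begin{proof}
Order the vertices of $Z^{\ker\lambda}$ by layers. Suppose that the edges dual to $\mathfrak h_i$ point into the $i$-th layer; the other case is symmetric. Order this layer by increasing exponent sum. The boundary of a $2$-cell consists of two positive paths with the same ends. If its last vertex $q$ lies in this layer, then $q$ is their terminal point.

All the walls of such a cell cross $H_i$ or are equal to it. This follows from ($*$) if the cell lies in the layer, and otherwise $H_i$ is one of its walls. By Lemma \ref{missing}, $H_i$ is a wall of the cell in both cases. If there are two such cells at $q$, then their residues have the wall $H_i$ in common, so the cells share the incoming edge at $q$ labeled $H_i$. Thus the descending link of $q$ is a star together with some isolated vertices.
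\end{proof}

\subsection{Triangles}

Let $\Gamma$ be a triangle $(2,m,n)$ with $W$ infinite. Let $D$ be its Deligne complex, whose triangles are the elements of $A$ and whose vertices are the cosets of the three dihedral parabolic subgroups. It is simply connected, and $D/P$ is the Euclidean or hyperbolic plane tiled by the chambers.

The pure dihedral group with label $k$ is generated by $k$ meridians, one for each wall, with the relations saying that their product is central. If $x$ is one of these walls, then the other $k-1$ meridians freely generate the kernel of the exponent of $x$. The Bass--Serre tree of this free product gives the following fact.
\begin{itemize}
\item[($**$)] Let $v$ be a vertex of $D$ and $x$ a wall through its image. The edges of the link of $v$ with a given exponent of $x$ form a tree. In particular, every cycle in the link passes over every wall through the image of $v$.
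\end{itemize}

\begin{lem}\label{mirror}
Let $k\geq2$. If the pure Artin group of the triangle $(k,n,n)$ is poly-free, then so is that of the non-spherical triangle $(2,2k,n)$.
\end{lem}

\begin{proof}
Let $m_{rt}=2$, $m_{rs}=2k$ and $m_{st}=n$. The subgroup $W'=\langle s,rsr,t\rangle$ has type $(k,n,n)$. Call the walls that are not in $W'$ mirrors. We show that $J=N_{W'}$ is free.

The quotient $D/J$ is a subdivision of the Deligne complex of $(k,n,n)$. By the girth estimate of Appel and Schupp \cite{AS}, it is CAT(0) for the metric pulled back from the plane. We check the hypothesis of Lemma \ref{morse}(1). Stabilizers are trivial away from the mirrors. For a mirror edge we have $J_\sigma=\Z$ and $H_\sigma=1$. At a vertex of type $\{r,t\}$ we have $J_\sigma=\Z$, and distinct mirror directions are at distance $\pi$. So $H_\sigma$ is trivial or equal to $J_\sigma$.

Consider a vertex of type $\{r,s\}$. The open ball of radius $\pi/2$ about $\xi$ is a tree that lies over an open half circle. The group $H_\sigma$ is the group of the subtree spanned by its mirror directions. In the circle, mirror and non-mirror directions alternate at intervals $\pi/2k$, and the link branches only over the latter. A path that turns back at a non-mirror direction reaches a mirror direction after the same length as one that goes straight on.

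So our subtree lies over an arc of length less than $\pi$ whose ends are mirror directions. This arc avoids some non-mirror wall $x$. The exponent of $x$ vanishes on $J_\sigma$, so $J_\sigma$ is free and acts on each tree given by ($**$), with trivial edge stabilizers. Our subtree is a subgraph of one of the quotient graphs of groups. Hence $H_\sigma$ is a free factor of $J_\sigma$.
\end{proof}

\begin{lem}\label{hyp}
The pure Artin group of the triangle $(2,m,n)$ is poly-free if $m,n\geq5$, and also if $n=3$ and $m\geq12$.
\end{lem}

\begin{proof}
Let $K$ be the intersection of $\ker\lambda$ with all the $N_F$ for finite $F\in\mathcal F$. By Remark \ref{partial}, $P\down K$. The group $K$ acts freely on $D$, and $D/K$ is simplicial by Lemma \ref{helly}. We order its vertices so that the descending links are forests.

A vertex $v$ of $D/K$ determines a coset of the abelian subgroup of $\mathcal A$ generated by the walls through its image $\bar v$ in the plane. This coset spans a convex flat $C_v\subseteq C$, and adjacent vertices have intersecting flats. The \textbf{time} of $v$ is the least $i$ such that $C_v$ meets $C_i$. The vertices of a given time have finitely many images, since boundedly many walls separate these images from the base chamber.

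If $v$ has time $i>0$, then $\bar v\notin H_i$ and $C_v$ lies beyond $\mathfrak h_i$. Moreover, no wall separates $\bar v$ from $H_i$. Indeed, the parity of its exponent would be constant on $C_v$ and on the carrier of $\mathfrak h_i$. These two subcomplexes meet, and some edge of $Z^{\ker\lambda}$ crosses $\mathfrak h_i$.

A wall that misses a vertex with label $m$ lies at a distance $d$ from it with $\cosh d\geq\cos(\pi/n)/\sin(\pi/m)$. So it is seen from that vertex under an angle $2\Pi$ with
\begin{equation}\label{angle}
\sin\Pi\leq\sin(\pi/m)/\cos(\pi/n).
\end{equation}

\emph{Case $m,n\geq5$.} Call a vertex big if its label is not $2$. Order the big vertices by time. Within time $i>0$, order them by the position of their orthogonal projection along the oriented line $H_i$. Break ties by any well-ordering. Insert each remaining vertex just after its first neighbor, so that its descending link is a point.

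Let $v$ be big, say with label $m$. Every edge of its descending link contains an earlier big neighbor. If $v$ has time $0$, then all these neighbors lie over one vertex of the base chamber, and the link is a forest by ($**$).

Suppose that $v$ has time $i>0$. By (\ref{angle}) we have $\Pi<3\pi/2m$, so at most three walls through $\bar v$ cross $H_i$. Hence $H_i$ lies in a sector bounded by two walls through $\bar v$ that do not cross it. Let $x$ be the one on the forward side.

No earlier big neighbor $u$ lies over $x$. If $u$ has smaller time, then $\mathfrak h_i$ crosses $C_u$, so $\bar u\in H_i$. If $u$ has time $i$ and $\bar u\in x$, then $\bar u$ lies on the ray that bounds the sector, so $u$ comes after $v$.

By ($*$), the hyperplanes labeled $x$ that cross $C_v$ do not cross $C_i$. They do not cross the flat of an earlier big neighbor either, and that flat meets $C_i$. So all the edges of the descending link have the same exponent of $x$, and ($**$) applies.

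\emph{Case $n=3$, $m\geq12$.} Now only the vertices with label $m$ are called big. The star of $\bar v$ is then a regular $m$-gon, with label $3$ at its corners and label $2$ at the midpoints of its sides. Well-order the big vertices compatibly with time. After each of them, insert its neighbors that have not yet appeared. All the edges in the descending link of such a neighbor contain the same big vertex, so that link is a forest.

Let $v$ be big of time $i$, and let $w$ be an earlier neighbor with label $2$, lying over the side with wall $y$. Then $w$ has an earlier big neighbor $u\ne v$. The exponent of $y$ takes different values on $C_u$ and $C_v$. So these flats are separated by a hyperplane labeled $y$ that is adjacent to $C_v$. This hyperplane crosses $C_i$, because both flats meet $C_i$; in particular $i>0$.

Its carrier, $C_v$ and $C_i$ meet pairwise, so they have a common vertex. By ($*$), $y$ crosses $H_i$ or equals it. By (\ref{angle}) we have $\Pi<5\pi/2m$. So the perpendiculars from $\bar v$ to $y$ and to $H_i$ make an angle less than $5\pi/m$, which allows at most five consecutive sides. The edges of the descending link of $v$ therefore pass over at most eleven walls. Since $m\geq12$, this link is a forest by ($**$).
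\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
By Theorem \ref{TA} we may assume that $\Gamma$ is an irreducible clique. Cases (i) and (ii) are Propositions \ref{classical} and \ref{large}. This leaves the triangles $(2,m,n)$ with $m,n\geq3$.

The spherical ones have type $A_3$, $B_3$ or $H_3$, and $P(H_3)$ embeds in $P(D_6)$ \cite{Cr}. The triangle $(2,4,4)$ is $\tilde C_2$. If one label is even and at least $6$, we apply Lemma \ref{mirror} and Proposition \ref{large}. Lemma \ref{hyp} covers $m,n\geq5$, and then Lemma \ref{mirror} covers $(2,4,n)$ with $n\geq5$. The remaining triangles are $(2,3,m)$ with $m\geq7$ odd, and Lemma \ref{hyp} applies to them for $m\geq13$.
\end{proof}

\end{document}
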